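\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Vertex generated polytopes are dense in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
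\maketitle

\begin{abstract}
A polytope is vertex generated if it is covered by its half-size copies placed at its vertices. Artstein-Avidan, Falah and Slomka proved that such polytopes are dense among planar convex bodies, and left the question open in dimensions $n\ge3$. We answer it affirmatively in every dimension, with a number of faces which is polynomial in the inverse of the error $\eps$. For bodies whose curvature is bounded above and below, $O(\eps^{-(n-1)/2})$ faces suffice. This order is optimal even for approximation by arbitrary polytopes.
\end{abstract}

\section{Introduction}
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Key words and phrases.} Convex bodies, polytopes, zonotopes, Minkowski addition, approximation.}
\footnotetext{\emph{2020 Mathematics Subject Classification.} 52A27, 52B11, 52B12, 52C17.}}

Write $V(P)$ for the vertex set of a polytope $P\subset\RR^n$. A cube splits into $2^n$ cubes of half its size, one at each vertex, and so it satisfies
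\begin{equation}\label{eq:VG}
P=\tfrac12P+\tfrac12V(P),
\end{equation}
where the sum is the Minkowski sum. A triangle does not, since the right hand side misses its middle quarter. The following notion is due to Artstein-Avidan, Falah and Slomka \cite{AFS}.

\begin{definition}
A polytope satisfying \eqref{eq:VG} is called vertex generated. The class of such polytopes in $\RR^n$ is denoted by ${\rm VG}(\RR^n)$.
\end{definition}

These polytopes are extremal for Schneider's non-convexity index \cite{Sch75},
\[
c(A)=\inf\{t\ge0: A+t\conv(A)\text{ is convex}\}.
\]
Indeed, $1\le c(V(P))\le n$ whenever $P$ is not a point, and \eqref{eq:VG} is the case $c(V(P))=1$. For recent work on the index, with a general convex set in place of $\conv(A)$, see Meyer \cite{Meyer}.

It is shown in \cite{AFS} that ${\rm VG}(\RR^n)$ contains the zonotopes, and that every polytope becomes vertex generated after a suitable zonotope is added to it. The same paper asks whether ${\rm VG}(\RR^n)$ is dense in the Hausdorff metric $d_H$, proves this for $n=2$, and leaves open the case $n\ge3$. The new difficulty there is that every face of a vertex generated polytope is vertex generated. Thus no face may be a triangle, and every quadrilateral face must be a parallelogram \cite[Lemmas 2.1 and 2.2]{AFS}. Zonotopes meet these requirements, but their limits are zonoids. Moreover, a polytope which violates \eqref{eq:VG} cannot be repaired by a small change of its vertex set, or by the addition of a small summand \cite[Propositions 4.4 and 4.6]{AFS}.

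Our first result settles the question. Here and below, the number of faces is the total over all dimensions, and $C,c$ are positive constants which depend only on $n$ and may change from line to line.

\begin{theorem}\label{thm:dense}
Let $n\ge2$. The class ${\rm VG}(\RR^n)$ is dense among the compact convex subsets of $\RR^n$. More precisely, for every non-empty compact convex $K\subseteq B_2^n$ and $0<\eps\le1$ there is $P\in{\rm VG}(\RR^n)$, with at most $(2/\eps)^{C}$ faces, such that $d_H(P,K)\le\eps$.
\end{theorem}

Without the constraint \eqref{eq:VG}, order $\eps^{-(n-1)/2}$ facets suffice by Dudley \cite{Dudley}, and the same order of vertices suffices by Bronshtein and Ivanov \cite{BI}. For the total number of faces this bound is due to Arya, Arya, da Fonseca and Mount \cite{AAFM}. Our second result says that for positively curved bodies the constraint costs only a constant factor. For $0<r\le1$, let $\KK_r$ be the class of convex bodies which are Minkowski summands of $B_2^n$ and have $rB_2^n$ as a summand. Every body with $C^2$ boundary and positive curvature has a dilate in some $\KK_r$.

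\begin{theorem}\label{thm:rate}
Let $n\ge2$, $K\in\KK_r$ and $0<\eps\le1$. There is $P\in{\rm VG}(\RR^n)$ with $d_H(P,K)\le\eps$ which has at most
\[
(2/r)^{C}\,\eps^{-(n-1)/2}
\]
faces, and which is centrally symmetric if $K$ is. On the other hand, every polytope within distance $\eps$ of $K$ has at least $(r/3)^{n-1}\eps^{-(n-1)/2}$ vertices.
\end{theorem}

The lower bound is of a classical type, and is included for comparison. For the upper bound we construct the support function of $P$. That of a zonotope is a sum of terms $a|\ip{y}{\cdot}|$, each of which has a crease of constant weight along a hyperplane. We place creases on a rational grid of mesh $\delta$, and let their weights vary slowly so as to reproduce the Hessian of the support function of $K$. Each face then differs from a zonotope by an error much smaller than $\delta$, which a small additional zonotope absorbs. Although there are about $\delta^{-(n-1)}$ faces, the rationality of the grid allows about $\delta^{-1}$ additional creases to serve all of them, and the total correction is small. One grid does not cover all directions, so we use one in each orthant. The faces along the seams are handled by matching moments across the coordinate hyperplanes and adding a small cube.

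The idea of writing a positive definite form as a combination of simple forms, and realizing each by a fine oscillation of slowly varying amplitude, comes from Nash's work on isometric embeddings \cite{Nash}. That a body may agree locally with zonoids without being one was discovered by Weil \cite{Weil}. The absorption of errors by zonotopes is a uniform version of an argument in \cite{AFS}.

The rest of the paper proceeds as follows. Section \ref{sec:zon} shows how to make faces vertex generated by adding zonotopes of controlled size. In Section \ref{sec:int} we pass from the proper faces to the whole polytope. Section \ref{sec:blocks} introduces our building blocks, and Section \ref{sec:constr} contains the main construction. Both theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:rem} records what remains open.

\section{Adding zonotopes of controlled size}\label{sec:zon}

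We write $h_P$ for the support function of $P$, and $F_u(P)$ for its face with outer normal $u$. Recall that $F_u(P+Q)=F_u(P)+F_u(Q)$, and that the one-sided directional derivative $h_P'(u;\cdot)$ is the support function of $F_u(P)$, see \cite[Section 1.7]{Sch}. Set $U(P)=P\setminus\frac12(P+V(P))$. We use three facts from \cite{AFS}, where they are Theorem 1.2, Theorem 3.1 and Lemma 5.1.

\begin{enumerate}
\item[(F1)] The sum of a vertex generated polytope and a zonotope is vertex generated. In particular, so is every zonotope.
\item[(F2)] If the proper faces of $Q$ are vertex generated, and $\ell$ is an origin symmetric segment parallel to $\aff Q$, then $U(Q+\ell)\subseteq U(Q)$.
\item[(F3)] A centrally symmetric polytope whose proper faces are vertex generated is vertex generated.
\end{enumerate}

Both main lemmas of this section rest on the following criterion. When $\pi Q$ is a segment and $L_0$ is a point, it is the last step in the proof of \cite[Theorem 1.4]{AFS}.

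\begin{lemma}\label{lem:lift}
Let $Q$ be a polytope whose proper faces are vertex generated, $E$ a subspace parallel to $\aff Q$, and $\pi$ the orthogonal projection with kernel $E$. Suppose that $\pi Q$ is vertex generated, and that the fibers of $Q$ over the vertices of $\pi Q$ are translates of a single zonotope $L_0$. Then $Q+L$ is vertex generated for every origin symmetric zonotope $L\subset E$ which contains $E\cap\diam(Q)B_2^n$.
\end{lemma}

\begin{proof}
Add the segments of $L$ one at a time. By (F1) the proper faces stay vertex generated, so (F2) gives $U(Q+L)\subseteq Q$. It remains to cover a point $x\in Q$.

We may assume that $L_0=-L_0\subset E$. Write $\pi x=(z+z')/2$ with $z\in V(\pi Q)$ and $z'\in\pi Q$, and let $y+L_0$ be the fiber over $z$. By convexity every fiber contains a translate of $L_0$, so the fiber over $z'$ contains some $y'+L_0$. Now $y+L_0+L$ is a face of $Q+L$, and $y'+L_0+L\subseteq Q+L$. Since $L_0+L$ is vertex generated,
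\[
\tfrac12\big(Q+L+V(Q+L)\big)\supseteq \tfrac12(y+y')+L_0+L.
\]
The right hand side contains $x$, because $x-(y+y')/2$ lies in $E$ and has length at most $\diam Q$.
\end{proof}

We say that a zonotope has \emph{size at most $N$} if it is a sum of at most $N$ segments $[-\theta,\theta]$, whose generators $\theta$ are non-zero integer vectors of length at most $N$. The next lemma provides one zonotope which serves a whole family of functions, convex or not.

\begin{lemma}\label{lem:absorb}
Let $N\ge2$, let $T\subseteq\RR^n$ be a subspace, and let $Z_0\subseteq T$ be a zonotope of size at most $N$. There is a zonotope $Z\subseteq\spn Z_0$ of size at most $N^C$ with the following property. If $\varphi:T\to\RR$ is $1$-Lipschitz and linear on each normal cone of $Z_0$ in $T$, then $\varphi+h_Z$ is the support function of a vertex generated polytope in $T$.
\end{lemma}

\begin{proof}
Across a wall of the normal fan of $Z_0$, the normal derivative of $2h_{Z_0}$ increases by at least $4$, while that of $\varphi$ changes by at most $2$. Hence $\varphi+2h_{Z_0}$ is the support function of a polytope which has the normal fan of $Z_0$ and diameter at most $2+4N^2\le N^5$. It suffices to find $Z_1\subseteq\spn Z_0$, of size at most $N^C$, such that $Q+Z_1$ is vertex generated for every polytope $Q$ with these two properties.

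We use induction on $k=\dim Z_0$, the case $k\le1$ being trivial. There are at most $N^C$ proper faces of $Z_0$, and each is a translate of a zonotope of size at most $N$. Let $Z'$ be the sum of the zonotopes which the induction hypothesis assigns to them. The zonotope assigned to $F_u(Z_0)$ is orthogonal to $u$, so it appears in full in $F_u(Q+Z')$. By (F1), all proper faces of $Q+Z'$ are vertex generated.

Choose generators $\nu_1,\dots,\nu_k$ of $Z_0$ which form a basis of its span, and let $\xi=\sum_il^i\nu_i$. A generator of $Z_0+Z'$ is orthogonal to $\xi$ for at most $k$ values of $l$, so for some positive integer $l\le N^C$ none of them is. Then $F_{\pm\xi}(Q+Z')$ are points. Thus Lemma \ref{lem:lift} applies to $Q+Z'$ and $E=\xi^\perp\cap\spn Z_0$, the projection being a segment. The integer vectors $\ip{\xi}{\nu_1}\nu_i-\ip{\xi}{\nu_i}\nu_1$, $2\le i\le k$, form a basis of $E$. Their lengths are at most $N^C$ and their Gram determinant is at least $1$, so the zonotope they generate contains $E\cap N^{-C}B_2^n$. Since $\diam(Q+Z')\le N^C$, an integer multiple of this zonotope, of size at most $N^C$, can serve as $L$ for all $Q$. Take $Z_1=Z'+L$.
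\end{proof}

Our construction will directly control only those faces whose normals have full support, in the polytope and in each of its coordinate projections. For $I\subseteq\{1,\dots,n\}$ let $P_I$ be the orthogonal projection of $P$ onto $\RR^I=\spn\{e_i:i\in I\}$, and let $\supp u=\{i:u_i\neq0\}$.

\begin{definition}
A polytope $P\subset\RR^n$ is admissible if the following hold.
\begin{enumerate}
\item[{\rm(A1)}] $F_u(P_I)$ is vertex generated whenever $u\ne0$ and $I=\supp u$.
\item[{\rm(A2)}] For each $I$ with $|I|\ge2$ and each $j\in I$, the fibers of $P_I$ over the vertices of $P_{I\setminus\{j\}}$ all have the same length.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cube}
Let $P$ be admissible, and let $d>0$ satisfy $\diam F_u(P)\le d$ for all $u\ne0$. If $t\ge Cd$, then all proper faces of $P+t[-1,1]^n$ are vertex generated.
\end{lemma}

\begin{proof}
Put $Q_I(t)=P_I+t[-1,1]^I$. For $0\neq u\in\RR^I$, the face $F_u(Q_I(t))$ is a translate of
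\[
F_u(P_I)+t[-1,1]^{I\setminus\supp u}.
\]
Its dimension does not depend on $t>0$, and its diameter is at most $d+2\sqrt n\,t$. Let $t_0=d$ and $t_k=t_{k-1}+d+2\sqrt n\,t_{k-1}$. We show by induction on $k$, for all $I$ at once, that such faces of dimension at most $k$ are vertex generated when $t\ge t_k$. The case $k=0$ is trivial.

Let $Q=F_u(Q_I(t_{k-1}))$ have dimension $k$. If $\supp u=I$ we use (A1). Otherwise choose $j\in I\setminus\supp u$, and let $E=\RR e_j$. The proper faces of $Q$, as well as $\pi Q=F_u(Q_{I\setminus\{j\}}(t_{k-1}))$, have dimension less than $k$, and so are vertex generated. A vertex of $\pi Q$ is a vertex of $Q_{I\setminus\{j\}}(t_{k-1})$, exposed by some generic $v\in\RR^{I\setminus\{j\}}$. The fiber of $Q$ over it is a translate of $F_v(P_I)+t_{k-1}[-e_j,e_j]$. By (A2), these segments have the same length. Lemma \ref{lem:lift} shows that $Q+(t_k-t_{k-1})[-e_j,e_j]$ is vertex generated. For $t\ge t_k$, the face $F_u(Q_I(t))$ is the sum of this polytope and a zonotope, and (F1) applies.
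\end{proof}

\begin{remark}
The fibers in Lemma \ref{lem:lift} must be exactly equal. A trapezoid with unequal parallel sides is never vertex generated, however long a segment we add parallel to these sides. For this reason {\rm(A2)} will have to be arranged exactly.
\end{remark}

\section{From the proper faces to the whole polytope}\label{sec:int}

In this section we prove a counterpart of (F3) for polytopes close to a non-symmetric body $K\in\KK_r$. For such a body, $h_K-r|\cdot|$ and $|\cdot|-h_K$ are convex. Hence $h_K$ is differentiable away from the origin, and the boundary point $x_K(u)=\nabla h_K(u)$ with unit outer normal $u$ satisfies
\begin{equation}\label{eq:roll}
x_K(u)-ru+rB_2^n\subseteq K\subseteq x_K(u)-u+B_2^n.
\end{equation}

\begin{proposition}\label{prop:int}
Let $K\in\KK_r$ and $0<\eps\le r^4/1600$, and suppose that
\begin{equation}\label{eq:asym}
d_H(K,2x-K)\ge13\eps/r\qquad\text{for all }x\in\RR^n.
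\end{equation}
If $d_H(P,K)\le\eps$ and the proper faces of the polytope $P$ are vertex generated, then $P$ is vertex generated.
\end{proposition}

Asymmetry plays a similar role in the planar proof of \cite{AFS}. We first locate the faces of $P$, which also gives the lower bound in Theorem \ref{thm:rate}.

\begin{lemma}\label{lem:locate}
Let $K\in\KK_r$, and let $P$ be a polytope with $d_H(P,K)\le\eps\le1$. Then $F_u(P)\subseteq x_K(u)+3\sqrt\eps B_2^n$ for every unit vector $u$. Moreover, $|V(P)|\ge(r/(3\sqrt\eps))^{n-1}$.
\end{lemma}

\begin{proof}
Let $x\in F_u(P)$ and $z=x-x_K(u)+u$. Then $\ip zu\ge1-\eps$, and $|z|\le1+\eps$ by \eqref{eq:roll}. Therefore $|z-u|^2\le4\eps+\eps^2\le9\eps$. It follows that the balls of radius $3\sqrt\eps$ about the vertices of $P$ cover $\partial K$. The projection of $\partial K$ onto a hyperplane contains a ball of radius $r$, and comparing volumes there gives the second claim.
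\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:int}]
Translate so that $rB_2^n\subseteq K$. Comparing support functions, we see that
\begin{equation}\label{eq:cancel}
z+\eps B_2^n\subseteq K\implies z\in P.
\end{equation}
In particular $(r-\eps)B_2^n\subseteq P$. A point $y\in\partial P$ lies in $\frac12(v+P)$ for some vertex $v$ of a proper face containing $y$. By Lemma \ref{lem:locate}, $|y-v|\le6\sqrt\eps\le r-\eps$. So $y-v\in P$, that is, $y/2\in\frac12(v+P)$. By convexity the segment $[y/2,y]$ is covered, and hence $U(P)\subseteq\frac12P$.

Fix $x\in\frac12P$. Then $x+\frac{r-\eps}2B_2^n\subseteq P$, and so $x+\frac r4B_2^n\subseteq K$. We look for a vertex $v$ with $2x-v\in P$. Consider the odd function
\[
\psi(u)=h_{2x-K}(u)-h_K(u)=2\ip xu+h_K(-u)-h_K(u).
\]
Its maximum on the unit sphere is $\mu=d_H(K,2x-K)$. Let it be attained at $u$.

Suppose first that $\mu\le r$. The identity $\nabla\psi(u)=\mu u$ reads $2x-x_K(u)=x_K(-u)+\mu u$. Let $v=x_K(u)+z$ be a vertex of $F_u(P)$, so that $|z|\le3\sqrt\eps$ and $|\ip zu|\le\eps$. By \eqref{eq:asym},
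\[
\big|2x-v-(x_K(-u)+ru)\big|^2=|(r-\mu)u+z|^2\le r^2-r\mu+11\eps\le(r-\eps)^2.
\]
The ball of radius $r$ about $x_K(-u)+ru$ lies in $K$, so $2x-v\in P$ by \eqref{eq:cancel}.

Suppose next that $\mu>r$. Take $p\in2x-K$ at distance more than $r$ from $K$. The segment $[x,p]$ has length at most $2$, so it meets $\partial K$ at a point $y=\lambda x+(1-\lambda)p$ with $\lambda\ge r/2$. As $2x-K$ contains $p$ and $x+\frac r4B_2^n$, it contains $y+\frac{r^2}8B_2^n$. Lemma \ref{lem:locate} gives a vertex $v$ with $|v-y|\le3\sqrt\eps\le r^2/8-\eps$. Thus $v+\eps B_2^n\subseteq2x-K$, and again $2x-v\in P$.
\end{proof}

\section{Functions which are zonotopal on each orthant}\label{sec:blocks}

We now construct piecewise linear functions which agree on each orthant with the support function of a zonotope, and which fit together well along the coordinate hyperplanes. Their limits will be of class $C^2$, and will have enough Hessians to imitate any positively curved body. Let $\Sigma=\{u:\|u\|_1=1\}$ be the boundary of the cross-polytope, and for $\sigma\in\{\pm1\}^n$ let $\Omega_\sigma=\{u:\sigma_iu_i\ge0\text{ for all }i\}$.

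Let $\beta$ be the convolution of three copies of the indicator of $[-\frac12,\frac12]$ with an even smooth probability density supported in the same interval. It is smooth, even, non-negative, supported in $[-2,2]$ and positive on $[-1,1]$. Its Fourier transform vanishes to third order at the non-zero integers. Poisson summation gives the standard spline identities (going back to Schoenberg \cite{Schoenberg}): for every $t\in\RR$,
\begin{equation}\label{eq:moments}
\sum_{y\in\ZZ+t}\beta(y)=1,\qquad\sum_{y\in\ZZ+t}y\beta(y)=0,\qquad\sum_{y\in\ZZ+t}y^2\beta(y)=\int y^2\beta(y)\,dy.
\end{equation}
Put $w(y)=\prod_i\beta(y_i)$ for $y\in\RR^n$. For $X\in\ZZ^n$ and $s\in\RR$ define
\begin{equation}\label{eq:block}
g_X(u;s)=\sum_{y\in\ZZ^n-s\sigma}w(y-X)\,|\ip yu|,\qquad u\in\Omega_\sigma.
\end{equation}
We shall use \eqref{eq:moments} in the following form, obtained by summing over $y_j$ first.
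\begin{enumerate}
\item[(M)] If $\Psi(y)$ is a polynomial of degree at most $2$ in $y_j$ when the other coordinates are fixed, then $\sum_{y\in\ZZ^n-s\sigma}w(y-X)\Psi(y)$ does not depend on $\sigma_j$.
\end{enumerate}
In particular, \eqref{eq:block} does not depend on $\sigma_j$ when $u_j=0$. So $g_X(\cdot\,;s)$ is a well defined continuous function on $\RR^n$, positively homogeneous of degree one (in short, homogeneous). For a positive integer $m$ and $\delta=1/m$, let
\[
g_X=\int_0^1g_X(\cdot\,;s)\,ds,\qquad g_{X,m}=\delta\sum_{k=0}^{m-1}g_X\big(\cdot\,;(k+\tfrac12)\delta\big),\qquad\tilde g_{X,m}=\delta\sum_{k=0}^{m-1}g_X(\cdot\,;k\delta).
\]
These three functions are even, since $g_X(-u;s)=g_X(u;-s)$ and \eqref{eq:block} is $1$-periodic in $s$.

\begin{lemma}\label{lem:blocks}
Let $N\ge2$ and $\|X\|_\infty\le N$.
\begin{enumerate}
\item[{\rm(a)}] The function $g_X$ is $C^2$ on $\RR^n\setminus\{0\}$, and $\|\nabla^kg_X(u)\|\le N^C|u|^{1-k}$ for $k\le3$ inside each orthant. For $u\in\Sigma\cap\Omega_\sigma$,
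\begin{equation}\label{eq:hess}
\nabla^2g_X(u)=2\sum_{y\in(\ZZ^n+\RR\sigma)\cap u^\perp}w(y-X)\,y\otimes y.
\end{equation}
\item[{\rm(b)}] On $\Sigma$, both $|g_{X,m}-g_X|$ and $|\tilde g_{X,m}-g_X|$ are at most $N^C\delta^2$.
\item[{\rm(c)}] Suppose that, in every orthant containing $u$, no term of \eqref{eq:block} with positive weight vanishes at $u$. Then $g_X(\cdot\,;s)$ is linear on a neighborhood of $u$ in $\RR^n$. If $s\notin\ZZ$ and $I\ne\emptyset$, this applies to all $u\in\RR^I$ outside finitely many proper subspaces.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\sigma$. Represent the classes of $\ZZ^n/\ZZ\sigma$ by the vectors $\theta$ with $\theta_1=X_1$, and put $\omega_\theta(s)=w(\theta-X-s\sigma)$. This function is zero unless $\|\theta-X\|_\infty\le4$, and it belongs to a fixed finite set of smooth functions supported in $[-2,2]$. On $\Omega_\sigma\setminus\{0\}$,
\begin{equation}\label{eq:unfold}
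g_X(u)=\ip\sigma u\sum_\theta\Phi_\theta\left(\frac{\ip\theta u}{\ip\sigma u}\right),\qquad\Phi_\theta(t)=\int_\RR\omega_\theta(s)|t-s|\,ds.
\end{equation}
Since $\Phi_\theta''=2\omega_\theta$, this expression is smooth on the half-space $\ip\sigma u>0$, and it obeys the stated bounds on $\Omega_\sigma$. When $\ip\sigma u=1$ and $t=\ip\theta u$, the Hessian of a summand is $2\omega_\theta(t)(\theta-t\sigma)\otimes(\theta-t\sigma)$, which gives \eqref{eq:hess}. The gradient and Hessian of \eqref{eq:unfold} at $u\in\Sigma\cap\Omega_\sigma$ can thus be written as
\[
\int_0^1\sum_{y\in\ZZ^n-s\sigma}w(y-X)\sgn\ip yu\,y\,ds,\qquad
2\sum_{s\in[0,1)}\ \sum_{y\in\ZZ^n-s\sigma}w(y-X)\mathbf 1_{\{\ip yu=0\}}\,y\otimes y,
\]
where the second sum has finitely many non-zero terms. If $u_j=0$, then by (M) neither depends on $\sigma_j$. So the smooth pieces agree to second order wherever they meet, proving (a).

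The functions $g_{X,m}$ and $\tilde g_{X,m}$ are given by \eqref{eq:unfold} with the integral replaced by its Riemann sum over $\delta(\ZZ+\frac12)$ or $\delta\ZZ$. By the error bound for the midpoint rule, this changes $\Phi_\theta(t)$ by at most $\delta^2$ times the total variation of $\frac d{ds}(\omega_\theta(s)|t-s|)$. As $|t|\le N+4$, we get (b).

Under the assumption of (c), $g_X(\cdot\,;s)$ is linear near $u$ within each orthant containing $u$, with gradient $\sum_yw(y-X)\sgn\ip yu\,y$. By (M) these gradients coincide. Finally, if $s\notin\ZZ$ then no coordinate of any $y$ in \eqref{eq:block} is zero, so no $y^\perp$ contains $\RR^I$.
\end{proof}

Fix $0<r\le1$. \emph{From now on, $O(A)$ denotes a quantity of absolute value at most $(2/r)^CA$.} Let $\mathcal H$ be the compact set of pairs $(u,H)$, where $u\in\Sigma$, $H$ is a symmetric matrix with $Hu=0$, and the eigenvalues of $|u|H$ on $u^\perp$ lie in $[r/4,3]$. The next lemma is our analogue of Nash's decomposition of a metric.

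\begin{lemma}\label{lem:decomp}
There are an integer $N\le C/r$ and functions $\alpha_X:\mathcal H\to[0,\infty)$, indexed by $X\in\ZZ^n$ with $\|X\|_\infty\le N$, whose values and Lipschitz constants are $O(1)$, such that $\alpha_X(-u,H)=\alpha_X(u,H)$ and
\[
H=\sum_X\alpha_X(u,H)\,\nabla^2g_X(u)\qquad\text{for all }(u,H)\in\mathcal H.
\]
\end{lemma}

\begin{proof}
Fix $(u,H)\in\mathcal H$ with $u\in\Omega_\sigma$, and let $k\ge1$. Given a unit vector $x\in u^\perp$, choose $X\in\ZZ^n$ with $\|X-kx\|_\infty\le\frac12$. Then $|\ip Xu|\le\frac12$, so the vector $y=X-\ip Xu\sigma$ has weight at least $c$ in \eqref{eq:hess}. Every vector of positive weight there satisfies $\|y-kx\|_\infty\le3$. Dividing by $2k^2$ times the total weight, we find $0<\lambda\le C$ such that the matrix function $A_x=\lambda\nabla^2g_X$ satisfies
\[
\|A_x(u)-x\otimes x\|\le C/k.
\]

Let $(b_i)$ be an orthonormal basis of $u^\perp$, and let $x_1,\dots,x_l$, where $l=n(n-1)/2$, list the vectors $b_i$ and $(b_i+b_j)/\sqrt2$, $i<j$. The matrices $x_i\otimes x_i$ form a basis of the space of symmetric matrices which annihilate $u$. Let $\kappa=r/(4l)$. By the spectral theorem,
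\[
H=\kappa\sum_{i=1}^lx_i\otimes x_i+\sum_{j=1}^{n-1}\mu_j\,z_j\otimes z_j
\]
for some unit vectors $z_j\in u^\perp$ and $0\le\mu_j\le C$. Take $k=C/r$ with $C$ large, and let $(u',H')\in\mathcal H$ be within $(r/2)^{C'}$ of $(u,H)$, with $C'=C'(n)$ large. By Lemma \ref{lem:blocks}(a), the matrices $A_{x_i}(u')$ are close to $x_i\otimes x_i$, so that $\|\sum_it_iA_{x_i}(u')\|\ge c\max_i|t_i|$ for all real $t_i$. They therefore form a basis of the symmetric matrices which annihilate $u'$. The matrix
\[
H'-\kappa\sum_iA_{x_i}(u')-\sum_j\mu_jA_{z_j}(u')
\]
belongs to that space, and our choices make its norm at most $c\kappa$. Hence its coordinates in this basis have absolute value at most $\kappa$. They solve a linear system with a well conditioned Gram matrix, so they are $O(1)$-Lipschitz in $(u',H')$. This gives the required representation, with non-negative coefficients, on a ball of radius $(r/2)^{C'}$ about $(u,H)$.

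Cover $\mathcal H$ by $O(1)$ balls of half this radius, and combine the local representations by an $O(1)$-Lipschitz partition of unity. Since $\nabla^2g_X$ is even, we may finally average the coefficients at $(u,H)$ and $(-u,H)$.
\end{proof}

\section{Construction of admissible polytopes}\label{sec:constr}

This section contains the main step, in which the blocks are combined with varying weights.

\begin{proposition}\label{prop:main}
There is $\gamma=\gamma(n,r)\in(0,1)$, with $1/\gamma=O(1)$, for which the following holds. Let $m\ge1/\gamma$ be an integer. Let $f$ be homogeneous and smooth away from the origin. Suppose that for every unit vector $u$, the eigenvalues of $\nabla^2f(u)$ on $u^\perp$ lie in $[r/2,2]$, and $\|\nabla^3f(u)\|\le\gamma m$.

Then there is an admissible polytope $P$ such that $h_P-f=O(m^{-2})$ on the unit sphere, and $P+t[-1,1]^n$ has $O(m^{n-1})$ faces for every $t>0$. If $f$ is even, then $P=-P$.
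\end{proposition}

We prepare the proof in the next three subsections. Put $\delta=1/m$, and assume that $\delta\le\gamma\le c$. The number $\gamma$ is chosen last, and no constant in an $O(\cdot)$ depends on $\gamma$, $m$ or $f$. For a face $\tau$ of $\Sigma$, let $T_\tau$ be the subspace parallel to $\aff\tau$. The points of $\relint\tau$ share a support, which we call the index set of $\tau$.

\subsection{A rational triangulation}

Take $N$ from Lemma \ref{lem:decomp}, and cut $\Sigma$ by the hyperplanes
\begin{equation}\label{eq:grid}
\ip\theta u\in\tfrac\delta2\ZZ,\qquad\theta\in\ZZ^n,\quad0<\|\theta\|_\infty\le N+3.
\end{equation}
These include the coordinate hyperplanes. We obtain a subdivision of the faces of $\Sigma$ into convex \emph{cells} of diameter at most $\sqrt n\,\delta$. On $\Sigma\cap\Omega_\sigma$ we have $\ip{\theta-s\sigma}u=\ip\theta u-s$. Hence $g_{X,m}$ is affine on every cell when $\|X\|_\infty\le N$.

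We triangulate the cells in order of increasing dimension. Let $D$ be a cell of dimension $k\ge1$. Let $z_D$ be the centroid of some $k$-simplex spanned by vertices of $D$, chosen so that $z_{-D}=-z_D$. For each $(k-1)$-simplex $S$ in the triangulated boundary of $D$, form the simplex $\conv(S\cup\{z_D\})$, and split it once more by coning its boundary from its centroid $p(D,S)$. Call the resulting triangulation of $\Sigma$ $\mathcal T$, and call its vertices \emph{nodes}. We have $\mathcal T=-\mathcal T$. The purpose of the second splitting is that the $k$-simplex of $\mathcal T$ in $D$ with facet $S$ is $\conv(S\cup\{p(D,S)\})$, and distinct pairs $(D,S)$ give distinct nodes $p(D,S)\in\relint D$.

For every node $p$, the vector $mp$ is rational with a common denominator $O(1)$. For vertices of cells this follows from Cramer's rule. The other nodes arise from these by at most $n$ rounds of averaging at most $n$ points. This has two consequences.
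\begin{enumerate}
\item[(T1)] A ball of radius $\delta$ contains $O(1)$ nodes. So each node lies in $O(1)$ simplices, and $\mathcal T$ has $O(m^{n-1})$ simplices.
\item[(T2)] An affine function on a simplex of $\mathcal T$, bounded by $A$ at its vertices, has gradient $O(A/\delta)$ along the simplex.
\end{enumerate}
For (T2), note that the simplex becomes a lattice simplex of diameter $O(1)$ after dilation by $m$ and by a positive integer which is $O(1)$.

\subsection{One correction for all the faces}

Let $S\in\mathcal T$, and let $\tau$ be the smallest face of $\Sigma$ containing it. Consider the simplices of codimension one in $\tau$ which contain $S$. Their primitive integer normals in $T_\tau$ generate a zonotope $Z_0$ (possibly $\{0\}$) of size $O(1)$, which is orthogonal to $S-S$. If a function is affine on the simplices of $\mathcal T$, then its directional derivative along $T_\tau$ at a point of $\relint S$ is linear on each normal cone of $Z_0$.

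Apply Lemma \ref{lem:absorb} to $Z_0\subseteq T_\tau$, and dilate the resulting zonotope by the denominator of $mp$, for some vertex $p$ of $S$. Call the outcome $Z_S$. By (F1) it still has the property stated in that lemma, and now
\begin{equation}\label{eq:integral}
\ip\theta u\in\delta\ZZ\qquad\text{for every generator $\theta$ of $Z_S$ and every $u\in S$.}
\end{equation}
Let $q=q(n,r)=O(1)$ be a positive integer bounding the sizes of all the $Z_S$, and define
\[
W=\sum_{\|X\|_\infty\le2q+2}g_X,\qquad W_m=\sum_{\|X\|_\infty\le2q+2}\tilde g_{X,m}.
\]
The single function $W_m$ supplies all the zonotopes $Z_S$, each where it is needed.

\begin{lemma}\label{lem:W}
Let $S,\tau$ be as above and $u\in\relint S$. On $T_\tau$, the function $W_m'(u;\cdot)-\frac\delta qh_{Z_S}$ is the support function of a zonotope.
\end{lemma}

\begin{proof}
Let $\tau\subset\Omega_\sigma$. On this orthant $W_m=\sum_yc_y|\ip y\cdot|$, where $y$ runs over $\ZZ^n+\delta\ZZ\sigma$ and $c_y=\delta\sum_Xw(y-X)\ge0$. So on $T_\tau$ the derivative $W_m'(u;\cdot)$ is a linear function plus $\sum_{y\perp u}c_y|\ip y\cdot|$. Let $\theta$ be a generator of $Z_S$, and put $y=\theta-\ip\theta u\sigma$. By \eqref{eq:integral}, $y$ occurs in the last sum. Since $\|y\|_\infty\le2q$, the first identity in \eqref{eq:moments} gives $c_y=\delta$. Also, $\ip y\cdot=\ip\theta\cdot$ on $T_\tau$. There are at most $q$ generators, so subtracting $\frac\delta qh_{Z_S}$ leaves all coefficients non-negative.
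\end{proof}

By Lemma \ref{lem:blocks}(a) we can fix $\eta=\eta(n,r)\in(0,1)$, with $1/\eta=O(1)$, such that $\eta\|\nabla^2W\|\le r/4$ on the unit sphere. Put
\[
f_0=f-\eta W.
\]
Then $(p,\nabla^2f_0(p))\in\mathcal H$ for all $p\in\Sigma$. We shall approximate $f_0$ and afterwards add $\eta W_m$.

\subsection{Local models and their interpolation}

For $p\in\Sigma$ and $\|X\|_\infty\le N$ let $a_X(p)=\alpha_X(p,\nabla^2f_0(p))\ge0$. The local model at $p$ is the function
\[
M_p=\sum_Xa_X(p)\,g_{X,m}+\Big\langle\nabla f_0(p)-\sum_Xa_X(p)\nabla g_X(p),\ \cdot\ \Big\rangle.
\]
It is linear on the cone over every cell, and on each orthant it agrees with the support function of a zonotope. By Lemma \ref{lem:decomp} and homogeneity,
\[
M_p=f_0+\sum_Xa_X(p)(g_{X,m}-g_X)+R_p,
\]
where $R_p$ is $C^2$ away from the origin, and vanishes at $p$ together with its gradient and Hessian.

Within distance $C\delta$ of $p$, the Hessian of $f$ varies by $O(\gamma)$, and those of $W$ and $g_X$ vary by $O(\delta)$. Since $\delta\le\gamma$, we get $R_p=O(\gamma\delta^2)$ there, and $a_X(p)-a_X(p')=O(\gamma)$ when $|p-p'|\le C\delta$. Together with Lemma \ref{lem:blocks}(b), this shows that for $p,p',u\in\Sigma$ within distance $C\delta$ of one another,
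\begin{equation}\label{eq:models}
M_p(u)-f_0(u)=O(\delta^2),\qquad M_p(u)-M_{p'}(u)=O(\gamma\delta^2).
\end{equation}

We define a homogeneous function $G$, linear on the cone over each simplex of $\mathcal T$, by prescribing its values at the nodes. Call a node $p=p(D,S)$ \emph{special} if $D$ is a cell of full dimension in a face $\tau$ of $\Sigma$, and $S$ lies in a facet $\tau'=\tau\cap\{u_j=0\}$ of $\tau$. Here $j$ belongs to the index set $I$ of $\tau$, and $\tau,j$ are determined by $p$. At a node which is not special we set $G(p)=M_p(p)$.

Special nodes are treated in order of increasing $\dim\tau$. Let $z$ be the centroid of $S$. We claim that $M_z$ is linear near $z$ in $\RR^n$. Otherwise, by Lemma \ref{lem:blocks}(c), $z$ lies on a hyperplane $\ip\theta\cdot=s$ from \eqref{eq:grid} with $0<s<1$. But $z$ is in the relative interior of a cell of full dimension in $\tau'$, so this hyperplane contains $\tau'$. It then contains some vertex $\pm e_i$, which forces $s\in\ZZ$, a contradiction.

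The vertices of $S$ form a basis of $\RR^{I\setminus\{j\}}$, and $G$ is already defined at them. Since $p_j\ne0$, there is a unique value $G(p)$ for which
\begin{equation}\label{eq:slope}
\partial_jG=\partial_jM_z(z)\qquad\text{on the cone in $\RR^I$ generated by $S$ and $p$.}
\end{equation}
This completes the definition of $G$. The right hand side of \eqref{eq:slope} depends only on $S$ and $j$, so it is the same for the two cells on either side of $S$ in $\RR^I$.

\begin{lemma}\label{lem:G}
Let $u\in\Sigma$. On every simplex of $\mathcal T$ containing $u$, the affine function $G-M_u$ has values $O(\gamma\delta^2)$ and gradient $O(\gamma\delta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:models} and (T2), it is enough to show that $G(p)-M_p(p)=O(\gamma\delta^2)$ at every node. Only special nodes need an argument, and we use induction on $\dim\tau$, with the notation above. On the cone generated by $S$ and $p$, the function $G-M_z$ agrees with a linear function $\ell$ on $\RR^I$, and $\ell(e_j)=0$ by \eqref{eq:slope}. By induction and \eqref{eq:models}, $\ell=O(\gamma\delta^2)$ at the vertices of $S$. The point
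\[
p'=\frac{p-p_je_j}{1-|p_j|}
\]
lies in $\tau'\subseteq\aff S$, within $C\delta$ of $S$. So (T2) gives $\ell(p)=(1-|p_j|)\ell(p')=O(\gamma\delta^2)$. A final use of \eqref{eq:models} replaces $M_z(p)$ by $M_p(p)$.
\end{proof}

\subsection{Convexity and admissibility}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Choose $\gamma$, with $1/\gamma=O(1)$, so small that the gradients in Lemma \ref{lem:G} have length at most $\eta\delta/q$. Set
\[
h=G+\eta W_m.
\]
This function is continuous, homogeneous and piecewise linear. By Lemma \ref{lem:G}, \eqref{eq:models} and Lemma \ref{lem:blocks}(b), we have $h-f=O(\delta^2)$ on $\Sigma$, and hence on the unit sphere. If $f$ is even then $M_{-p}(-u)=M_p(u)$, so $G$ and $h$ are even.

We first examine $h$ inside a face $\tau$ of $\Sigma$. Let $u\in\relint\tau$, and let $S\in\mathcal T$ contain $u$ in its relative interior. On $T_\tau$,
\[
h'(u;\cdot)=\Big[(G-M_u)'(u;\cdot)+\frac{\eta\delta}qh_{Z_S}\Big]+M_u'(u;\cdot)+\eta\Big[W_m'(u;\cdot)-\frac\delta qh_{Z_S}\Big].
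\]
The function $(G-M_u)'(u;\cdot)$ is $(\eta\delta/q)$-Lipschitz. By the choice of $Z_S$, the first bracket is the support function of a vertex generated polytope. The other two terms are support functions of zonotopes, the last one by Lemma \ref{lem:W}. From (F1) we conclude that
\begin{equation}\label{eq:local}
h'(u;\cdot)|_{T_\tau}\ \text{ is the support function of a vertex generated polytope.}
\end{equation}
In particular, the piecewise affine function $h|_\tau$ is locally convex on $\relint\tau$, and so convex on $\tau$. By homogeneity, $h$ is convex on each orthant.

Next we cross between faces. Let $j\in I$ with $|I|\ge2$, and let $v\in\RR^{I\setminus\{j\}}$ be generic, that is, outside a suitable finite union of proper subspaces. For a function $\varphi$ consider the jump
\[
J(\varphi)=\varphi'(v;e_j)+\varphi'(v;-e_j).
\]
The point $v/\|v\|_1$ is in the relative interior of a simplex $S\in\mathcal T$ of dimension $|I|-2$. Applying \eqref{eq:slope} on both sides of $S$ gives $J(G)=0$. By Lemma \ref{lem:blocks}(c), $J(g_X(\cdot\,;s))=0$ for $0<s<1$. For $s=0$ formula \eqref{eq:block} does not involve $\sigma$, and
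\[
J(g_X(\cdot\,;0))=2\sum_{y\in\ZZ^n,\ y\perp\RR^{I\setminus\{j\}}}w(y-X)\,|y_j|.
\]
Thus $J(h)$ is a non-negative number which does not depend on $v$.

Taking $I=\{1,\dots,n\}$, we see that $h$ is convex along every line which crosses the coordinate hyperplanes at generic points. By continuity $h$ is convex, so $h=h_P$ for a polytope $P$. The support function of $P_I$ is the restriction of $h$ to $\RR^I$. Hence $J(h)$ is the length of the fiber of $P_I$ over the vertex $F_v(P_{I\setminus\{j\}})$. Every vertex of $P_{I\setminus\{j\}}$ is exposed by a generic $v$, so (A2) holds.

For (A1), let $u\in\relint\tau$, where $\tau\subset\Omega_\sigma$ has index set $I$. The polytope in \eqref{eq:local} is the orthogonal projection of $F_u(P_I)$ onto $T_\tau=\RR^I\cap\sigma^\perp$. Since $\ip\sigma u=1$, this projection is injective on the hyperplanes of $\RR^I$ orthogonal to $u$. Being vertex generated is an affine invariant, and (A1) follows.

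Finally, the creases of $W_m$ on the faces of $\Sigma$ lie in hyperplanes $\ip\theta u\in\delta\ZZ$ with $\theta\in\ZZ^n$ and $\|\theta\|_\infty\le2q+5$. Each simplex of $\mathcal T$ meets $O(1)$ of them. By (T1), they cut $\mathcal T$ into $O(m^{n-1})$ relatively open convex pieces. The function $h+t\|\cdot\|_1$ is linear on the cone over each piece, so all vectors in one piece expose the same face of $P+t[-1,1]^n$. This bounds the number of faces.
\end{proof}

\section{Denseness and the rate of approximation}\label{sec:proofs}

Lemma \ref{lem:cube} asks for a cube of size about $\delta$, while we aim at an error of order $\delta^2$. We therefore subtract a smoothed cube in advance.

Fix a smooth radial probability density $\chi$ supported in $\{\frac12\le|z|\le1\}$. For a homogeneous function $\varphi$ and $0<\rho\le\frac12$ let
\[
\mathcal A_\rho\varphi(u)=\int\varphi(u+\rho|u|z)\chi(z)\,dz=\int\varphi(v)\,\chi\Big(\frac{v-u}{\rho|u|}\Big)\frac{dv}{(\rho|u|)^n}.
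\]
This is Schneider's regularization. It maps support functions to support functions which are smooth away from the origin \cite[Theorem 3.4.1]{Sch}. It preserves evenness, fixes linear functions, and multiplies $|\cdot|$ by a factor in $[1,1+\rho]$. If $\varphi$ is within $\omega$ of a linear function on the ball of radius $\rho$ about a unit vector $u$, then subtracting that linear function and differentiating the kernel gives
\begin{equation}\label{eq:smooth}
|\mathcal A_\rho\varphi(u)-\varphi(u)|\le2\omega,\qquad\|\nabla^k\mathcal A_\rho\varphi(u)\|\le C\omega\rho^{-k}\quad(k=2,3).
\end{equation}
For the support function of a subset of $\sqrt nB_2^n$ one may take $\omega=C\rho$. For $h_K$ with $K\in\KK_r$ one may take $\omega=C\rho^2$, by \eqref{eq:roll}.

\begin{proposition}\label{prop:faces}
There is $m_0=O(1)$ such that for every $K\in\KK_r$ and every integer $m\ge m_0$ there is a polytope $Q$ with $O(m^{n-1})$ faces, all of whose proper faces are vertex generated, and $d_H(Q,K)=O(m^{-2})$. If $K=-K$ then $Q=-Q$.
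\end{proposition}

\begin{proof}
Let $\delta=1/m$, and let $f$ and $P$ be any pair as in Proposition \ref{prop:main}. Then $f/2$ is the support function of a body in $\KK_{r/4}$. For $m\ge m_0$, Lemma \ref{lem:locate} shows that all faces $F_u(P)$, $u\ne0$, have diameter $O(\delta)$. By Lemma \ref{lem:cube} there is $a=O(1)$, independent of $f$ and $m$, such that the proper faces of
\[
Q=P+a\delta[-1,1]^n
\]
are vertex generated.

With $a$ fixed, let $\rho=b\delta$ and choose
\[
f=\mathcal A_\rho h_K-a\delta\,\mathcal A_\rho\|\cdot\|_1.
\]
Applying $\mathcal A_\rho$ to the convex functions $h_K-r|\cdot|$ and $|\cdot|-h_K$, we find that for unit $u$ the eigenvalues of $\nabla^2\mathcal A_\rho h_K(u)$ on $u^\perp$ lie in $[r,\frac32]$. By \eqref{eq:smooth}, on the unit sphere the Hessian of the second term of $f$ has norm at most $Ca/b$, and
\[
\|\nabla^3f\|\le C\Big(\frac1b+\frac a{b^2}\Big)m.
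\]
So Proposition \ref{prop:main} applies to $f$ for a suitable $b=O(1)$, provided that $m_0\ge2b$. For the corresponding $Q$, \eqref{eq:smooth} gives on the unit sphere
\[
h_Q-h_K=(h_P-f)+(\mathcal A_\rho h_K-h_K)+a\delta\big(\|\cdot\|_1-\mathcal A_\rho\|\cdot\|_1\big)=O(\delta^2).
\]
The number of faces and the symmetry are given by Proposition \ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\eps_m=(2/r)^Cm^{-2}$ be the bound on the distance in Proposition \ref{prop:faces}. Choose $m\ge m_0$, with $m=O(\eps^{-1/2})$, such that $\eps_m\le r^4/1600$ and $(1+7/r)\eps_m\le\eps$.

If $d_H(K,2x-K)\ge13\eps_m/r$ for all $x$, then the polytope given by Proposition \ref{prop:faces} is vertex generated by Proposition \ref{prop:int}, and we are done.

Otherwise choose $x$ for which this inequality fails. This case includes every centrally symmetric $K$. The body $K_0=\frac12(K-K)$ belongs to $\KK_r$, and
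\[
d_H(K,x+K_0)=\tfrac12d_H(K,2x-K)\le7\eps_m/r.
\]
Applied to $K_0$, Proposition \ref{prop:faces} gives a symmetric polytope $Q$, which is vertex generated by (F3). Take $P=x+Q$.

In both cases there are $O(m^{n-1})=O(\eps^{-(n-1)/2})$ faces. The lower bound was proved in Lemma \ref{lem:locate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $\rho=\eps/4$, and let $K'$ be the body with support function $\mathcal A_\rho h_K+\rho|\cdot|$. As $h_K$ is $1$-Lipschitz, $d_H(K,K')\le2\rho$. By \eqref{eq:smooth}, for unit $u$ the eigenvalues of $\nabla^2h_{K'}(u)$ on $u^\perp$ lie in $[\rho,R]$, where $R=C/\rho\ge1$. Thus $K'/R\in\KK_r$ with $r=\rho/R\ge c\eps^2$. Apply Theorem \ref{thm:rate} to $K'/R$ with error $\eps/(2R)\ge c\eps^2$, and dilate the result by $R$. We obtain a vertex generated polytope within $\eps$ of $K$, with at most $(2/\eps)^C$ faces.
\end{proof}

\section{Some concluding remarks}\label{sec:rem}

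The paper \cite{AFS} also studies the larger classes ${\rm VG}(\RR^n,\lambda)$ of polytopes with $P=(1-\lambda)P+\lambda V(P)$. Theorem \ref{thm:dense} shows that they are dense for every $\lambda\le\frac12$. This is the full range, since for $\lambda>\frac12$ the identity already fails on an edge. Combined with \cite[Proposition 6.1]{AFS}, the theorem also shows that every convex body is a limit of polytopes of the form $\sum_{i\ge1}2^{-i}V$, with $V$ a finite set in convex position.

Two quantitative questions remain. First, the exponent in Theorem \ref{thm:dense} is large, and we do not know whether the exponent $(n-1)/2$ can be attained for all convex bodies with a constant depending on $n$ alone. Our grid is uniform in the space of normal directions, whereas the known optimal approximations of general bodies adapt to the body.

Second, we have not followed the dependence on the dimension. The covering estimates of \cite[Section 6]{AFS} are strongest when the number of vertices is exponential in $n$. It would be interesting to know whether every convex body in $\RR^n$ is within a universally bounded Banach--Mazur distance of a vertex generated polytope with at most $A^n$ vertices, for an absolute constant $A$.

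\begin{thebibliography}{99}

\bibitem{AFS} S. Artstein-Avidan, T. Falah and B. A. Slomka, \emph{Vertex generated polytopes}, Pure Appl. Funct. Anal. \textbf{10} (2025), no. 5, 1171--1192. Statements are numbered as in arXiv:2407.20604.

\bibitem{AAFM} R. Arya, S. Arya, G. D. da Fonseca and D. M. Mount, \emph{Optimal bound on the combinatorial complexity of approximating polytopes}, ACM Trans. Algorithms \textbf{18} (2022); arXiv:1910.14459.

\bibitem{BI} E. M. Bronshtein and L. D. Ivanov, \emph{The approximation of convex sets by polyhedra}, Siberian Math. J. \textbf{16} (1975), 852--853.

\bibitem{Dudley} R. M. Dudley, \emph{Metric entropy of some classes of sets with differentiable boundaries}, J. Approx. Theory \textbf{10} (1974), 227--236.

\bibitem{Meyer} M. Meyer, \emph{Finite convexification by Minkowski summation}, preprint (2026), arXiv:2610.26744.

\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

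\bibitem{Sch75} R. Schneider, \emph{A measure of convexity for compact sets}, Pacific J. Math. \textbf{58} (1975), 617--625.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, Cambridge, 2014.

\bibitem{Schoenberg} I. J. Schoenberg, \emph{Contributions to the problem of approximation of equidistant data by analytic functions}, Quart. Appl. Math. \textbf{4} (1946), 45--99, 112--141.

\bibitem{Weil} W. Weil, \emph{Blaschkes Problem der lokalen Charakterisierung von Zonoiden}, Arch. Math. (Basel) \textbf{29} (1977), 655--659.

\end{thebibliography}

\end{document}
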